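\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Tempering Cannot Outrun Swendsen--Wang on Any Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Simulated tempering and swapping are meant to mix quickly where a Markov chain at one temperature does not. We determine their relaxation times for the ferromagnetic Potts model on an arbitrary graph, up to polynomial factors. With single-site or cluster moves, and for every schedule of polynomial length, they are at least as slow as the Swendsen--Wang algorithm at its worst temperature in the range of the schedule. The standard chains with Swendsen--Wang moves attain this bound. For swapping, we assume that neighboring levels overlap.

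The result follows from a general fact about attractive spin systems: a slow mode of one measure yields a single test function of small energy for all comparable measures at once. We also show that simulated tempering started at infinite temperature is no faster than a direct quench. Finally, we bound the worst-case relaxation time of an attractive system by the equilibrium autocorrelations of one observable.
\end{abstract}

\section{Introduction}

Markov chain Monte Carlo is the usual way to sample from a high-dimensional distribution. Its best known weakness is that a chain may stay near one mode for an exponentially long time. {\em Simulated tempering} \cite{MP,GT} and {\em swapping}, also called parallel tempering \cite{Gey}, try to repair this by joining the target to an easy distribution through a ladder of intermediate ones. A configuration that is trapped at the target temperature may be carried to a higher temperature, escape there, and return.

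The ferromagnetic $q$-state Potts model is a natural test for this idea. It already has a good fixed-temperature sampler, the cluster algorithm of Swendsen and Wang \cite{SW}, which removes the bottlenecks caused by the symmetry between colors. For $q=2$ this algorithm mixes in polynomial time on every graph \cite{GuoJ}. For larger $q$ it can be exponentially slow near a first-order phase transition. This is known for the complete graph \cite{GoreJ,GLP}, for tori \cite{BCT,GL} and for random regular graphs \cite{CO}. On general graphs, approximating the partition function is \#BIS-hard for $q\ge 3$ \cite{GolJ}. One would like to know on which graphs tempering succeeds where the cluster algorithm fails.

Most rigorous work on tempering for spin systems concerns the complete graph. Madras and Zheng \cite{MZ} proved polynomial mixing for the mean-field Ising model. Bhatnagar and Randall \cite{BR1,BR2} proved that for the three-state mean-field Potts model, tempering with single-site moves is exponentially slow for every schedule. They did so by exhibiting one cut, defined by the color counts, which is used at all temperatures. Woodard, Schmidler and Huber gave sufficient conditions for rapid mixing \cite{WSH1} and for torpid mixing \cite{WSH2} on general state spaces. All of these arguments begin with an explicit partition into modes and require estimates for it along the whole ladder. On a general graph no such partition is available. We know of no earlier result that decides whether tempering can be superpolynomially faster than the Swendsen--Wang algorithm on some family of graphs.

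We show that it cannot. On every graph, the relaxation time of tempering is at least that of the Swendsen--Wang algorithm at {\em every} temperature between the ends of the ladder, up to a polynomial factor. The schedule, the weights of the levels and the rule for changing temperature may all be tuned to the graph. The bound is attained by the standard chains, so it determines their relaxation times up to polynomial factors. In particular, deleting all the swap moves from the standard swapping chain with Swendsen--Wang updates costs only a polynomial factor. Tempering can still improve greatly on single-site dynamics, as it does in \cite{MZ}, but only by doing what a cluster move already does.

The reason is the monotonicity of the random-cluster representation. Raising the temperature cannot help an increasing observable to rise, and lowering it cannot help the observable to fall. In equilibrium an observable rises as often as it falls. Hence an increasing observable that is nearly frozen at one temperature is nearly frozen at all of them. This supplies the common bottleneck without any description of the modes. The argument applies to any attractive system and any ladder of comparable measures.

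Monotonicity has been used before to compare Markov chains, notably in the censoring inequality of Peres and Winkler \cite{PW} and in the comparison of Glauber and field dynamics by Feng and Yang \cite{FY}. We use two known tools of this kind: the existence of an increasing second eigenfunction, due to Nacu \cite{Nac}, and Ullrich's comparisons between the Swendsen--Wang and local dynamics \cite{U1,U2}. We reprove the forms of them that we need.

Relaxation time refers to the worst initial state, whereas in practice tempering is started hot. We show that this does not rescue simulated tempering. If it converges quickly from infinite temperature, then so does the random-cluster dynamics run directly at the target from the empty configuration. Lastly, we bound the relaxation time of an attractive system by the square of the thermodynamic length \cite{SC} of the path obtained by varying the external field. This length is closely related to the action of He, Jiang, Lei, Wang and Zhang \cite{He}, which controls simulated annealing and can in general be far smaller than the inverse spectral gap. Ganguly and Gheissari \cite{GG} pass from warm starts to worst-case starts for the planar Ising model by a different argument, based on censoring.

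Our results ignore polynomial speedups, which may matter in practice. They also say nothing about ladders that reweight an order parameter in a non-monotone way, such as multicanonical sampling \cite{BN} or the entropy dampening distributions of \cite{BR2}, which do cross the mean-field transition. For the Potts model, they show that some departure from a ladder of Gibbs measures is necessary on every graph where the cluster algorithm is slow.

Section \ref{sec:prelim} collects background, and Section \ref{sec:chains} defines the tempering and swapping chains. The main theorems are stated in Section \ref{sec:results}. In Section \ref{sec:attr} we construct the common bottleneck, and in Section \ref{sec:potts} we transfer it to the Potts model. Section \ref{sec:hot} treats hot starts, and Section \ref{sec:length} proves the bound by thermodynamic length.

\section{Markov Chains and Attractive Systems}\label{sec:prelim}

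\subsection{Markov Chains}
We write $\rho(f)$ for the mean of $f$ under $\rho$. Let $P$ be a finite Markov chain that is reversible with respect to $\rho$. Its Dirichlet form and spectral gap are
\[
\cD_P(f)=\frac12\sum_{x,y}\rho(x)P(x,y)\bigl(f(x)-f(y)\bigr)^2,\qquad
\Gap(P)=\min_{\Var_\rho(f)>0}\frac{\cD_P(f)}{\Var_\rho(f)} ,
\]
and its {\em relaxation time} is $\trel(P)=1/\Gap(P)$. Always $\cD_P(f)\le 2\Var_\rho(f)$, so $\Gap(P)\le 2$. The total variation mixing time is at least $(\trel(P)-1)\ln 2$. If $P$ has no negative eigenvalues, the mixing time is at most $\lceil\trel(P)\ln(4/\min_x\rho(x))\rceil$. See \cite[Chapter 12]{LP}.

\subsection{Attractive Measures}
Let $\Omega=\{0,1\}^N$ with the coordinatewise order, and let $\zero$ and $\one$ be its least and greatest elements. By a {\em measure on $\Omega$} we mean either a strictly positive probability measure or the point mass $\delta_\zero$. For positive $\pi$ put $p_i^\pi(x)=\pi(x_i=1\mid x_{-i})$. For $\pi=\delta_\zero$ put $p_i^\pi\equiv0$.

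The {\em Glauber dynamics} of $\pi$ has generator
\[
L_\pi f(x)=\sum_{i=1}^N\Bigl[p^\pi_i(x)f(x^{i,1})+(1-p^\pi_i(x))f(x^{i,0})-f(x)\Bigr],
\]
where $x^{i,s}$ is $x$ with its $i$th coordinate set to $s$. Its semigroup is $P^\pi_t=e^{tL_\pi}$. We have $\pi(L_\pi f)=0$ for all $f$, and the energy of $f$ is
\[
\cE_\pi(f)=-\pi(fL_\pi f)=\sum_{i=1}^N\pi\bigl(\Var_\pi(f\mid x_{-i})\bigr).
\]
For positive $\pi$, let $\lambda(\pi)$ be the smallest nonzero eigenvalue of $-L_\pi$. The discrete-time Glauber dynamics $I+L_\pi/N$ has Dirichlet form $\cE_\pi/N$ and relaxation time $N/\lambda(\pi)$.

\begin{definition}
A measure $\pi$ on $\Omega$ is {\em attractive} if every $p^\pi_i$ is an increasing function. We write $\pi\preceq\pi'$ if $p_i^\pi(x)\le p_i^{\pi'}(x)$ for all $i$ and $x$.
\end{definition}

Here and below, ``increasing'' is meant in the weak sense. The following facts are standard. Part (c) is Holley's inequality \cite{Hol} and part (d) is from \cite{Nac}. A proof is included in Section \ref{sec:tech}.

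\begin{lemma}\label{lem:basic}
Let $f:\Omega\to\mathbb R$ be increasing.
\begin{enumerate}[(a)]
\item If $\pi$ is attractive, then $P^\pi_tf$ is increasing.
\item If $\pi\preceq\pi'$, then $L_\pi f\le L_{\pi'}f$ pointwise.
\item If $\pi\preceq\pi'$ and $\pi'$ is attractive, then $\pi(f)\le\pi'(f)$.
\item If $\pi$ is positive and attractive, there is a nonconstant increasing $\varphi$ with $L_\pi\varphi=-\lambda(\pi)\varphi$.
\end{enumerate}
\end{lemma}

\subsection{The Potts and Random-Cluster Models}
Let $G=(V,E)$ be a graph with $N=|E|\ge1$ edges and maximum degree $\Delta$. Let $q\ge2$ be an integer. The Potts measure at inverse temperature $\beta\ge0$ is
\[
\mu_\beta(\sigma)=e^{\beta H(\sigma)}/Z(\beta),\qquad \sigma\in\{1,\dots,q\}^V,
\]
where $H(\sigma)$ is the number of monochromatic edges.

Put $p=1-e^{-\beta}$. In the {\em Edwards--Sokal coupling} \cite{ES,Gri}, we draw $\sigma$ from $\mu_\beta$ and open each monochromatic edge independently with probability $p$. This gives $\omega\in\Omega=\{0,1\}^E$. Given $\omega$, the connected components receive independent uniform colors. We write $\Ex_\beta$ for expectation under the coupling.

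The law $\pi_\beta$ of $\omega$ is the {\em random-cluster measure}. Its conditional probabilities are
\begin{equation}\label{eq:rc}
p_e^{\pi_\beta}(\omega)=
\begin{cases}
p&\text{if the ends of $e$ are connected in $\omega_{-e}$},\\[2pt]
\dfrac{p}{p+q(1-p)}&\text{otherwise}.
\end{cases}
\end{equation}
Thus $\pi_\beta$ is attractive, and $\pi_\beta\preceq\pi_{\beta'}$ when $\beta\le\beta'$. At $\beta=0$ it is $\delta_\zero$.

The Swendsen--Wang chain $\SW_\beta$ draws $\omega$ given $\sigma$ and then a new $\sigma$ given $\omega$. Its eigenvalues are nonnegative, and
\[
\cD_{\SW_\beta}(f)=\Ex_\beta\Var\bigl(f(\sigma)\mid\omega\bigr).
\]

\section{Tempering and Swapping Chains}\label{sec:chains}

Since we are proving lower bounds, we define the two algorithms broadly. A {\em ladder} is a sequence $\rho_0,\dots,\rho_m$ of distributions on a common finite set, with $m\ge1$. Each $\rho_j$ comes with a reversible chain $K_j$, its {\em level move}. The {\em overlap} of the ladder is
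\[
\eta=\min_{0\le j<m}\ \sum_x\min\bigl(\rho_j(x),\rho_{j+1}(x)\bigr).
\]

\subsection{Simulated tempering}
Fix positive weights $w_0,\dots,w_m$ with sum one, and put $w=\min(w_0,w_m)$. A {\em tempering chain} is any chain on pairs $(x,j)$ that is reversible with respect to $w_j\rho_j(x)$ and that changes state only in the following two ways.
\begin{itemize}
\item A {\bf level move} takes $(x,j)$ to $(y,j)$, with probability at most $K_j(x,y)$.
\item A {\bf temperature move} takes $(x,j)$ to $(x,k)$, for any $k$ and with any probability.
\end{itemize}
The {\em standard} tempering chain has uniform weights. With probability $1/2$ it applies $K_j$. Otherwise it proposes $j+1$ or $j-1$ with equal probability and accepts by the Metropolis rule.

\subsection{Swapping}
A {\em swapping chain} is any chain on tuples $(x_0,\dots,x_m)$ that is reversible with respect to $\prod_j\rho_j(x_j)$ and that changes state only in the following two ways.
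\begin{itemize}
\item A {\bf level move} replaces one coordinate $x_j$ by $y$, with probability at most $K_j(x_j,y)/(m+1)$.
\item A {\bf swap move} exchanges any two coordinates, with any probability.
\end{itemize}
With probability $1/2$, the {\em standard} swapping chain applies $K_j$ at a uniformly chosen coordinate $j$. Otherwise it proposes to exchange a uniformly chosen adjacent pair and accepts by the Metropolis rule.

\subsection{Level moves for the Potts model}
For the Potts model the ladder is $\rho_j=\mu_{\beta_j}$, where $0\le\beta_0<\dots<\beta_m$. If the spacings are at most $1/N$, the overlap is at least $1/e$.

\begin{definition}
A chain $K$ that is reversible with respect to $\mu_\beta$ is {\em $\kappa$-admissible} if $\cD_K(f)\le\kappa\,\cD_{\SW_\beta}(f)$ for all $f$.
\end{definition}

All the usual moves are admissible. A {\em cluster move} draws $\omega$ given $\sigma$ and then recolors the components by any chain that is reversible for the uniform distribution on their colorings. The Swendsen--Wang and Wolff \cite{Wol} algorithms are examples. A {\em single-site move} chooses a uniform vertex and updates its color by any chain that is reversible for the conditional distribution there. The heat-bath and Metropolis chains are examples.

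\begin{lemma}\label{lem:adm}
Cluster moves are $2$-admissible, and single-site moves are $2qe^{\beta\Delta}$-admissible.
\end{lemma}

The proof is in Section \ref{sec:potts}. The second constant is bounded on graphs of bounded degree at fixed $\beta$, and on the complete graph when $\beta=O(1/|V|)$.

\section{Results for General Graphs}\label{sec:results}

Our main theorem compares tempering with the slowest Swendsen--Wang chain in the range of the ladder. The slowest temperature need not be one of the levels.

\begin{maintheorem}\label{thm:potts}
Consider the $q$-state Potts model on any graph with $N$ edges, and any ladder $0\le\beta_0<\dots<\beta_m$. Put
\[
T^*=\sup_{\beta_0\le\beta\le\beta_m}\trel(\SW_\beta),\qquad
\ell=N\Bigl(\log_2\frac{q}{1-e^{-\beta_m}}+2\beta_0\Bigr),\qquad C=2^{19}.
\]
\begin{enumerate}[(i)]
\item Every tempering chain with $\kappa$-admissible level moves has
\[
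\trel\ \ge\ \frac{w\,T^*}{C\,q\,\ell\,N\,(\kappa+mN)} .
\]
\item Every swapping chain with $\kappa$-admissible level moves has
\[
\trel\ \ge\ \frac{\eta\,T^*}{C\,q\,\ell\,mN\,(\kappa+m^2N)} .
\]
\item With Swendsen--Wang level moves, the standard tempering chain has $\trel\le 26\,m(m+1)T^*/\eta$, and the standard swapping chain has $\trel\le2(m+1)T^*$.
\end{enumerate}
\end{maintheorem}

Part (iii) is a routine bound of the kind proved by Madras and Piccioni \cite{MPic}, and we include it to show that (i) and (ii) are tight. Some overlap is needed in (ii). A swapping chain whose ladder jumps over a slow range of temperatures consists of nearly independent fast chains.

Every lower bound for the Swendsen--Wang algorithm now passes to tempering, with no information needed about other temperatures.

\begin{corollary}\label{cor:graphs}
Fix $q$. Let $\beta_0=0$, let $m$, $1/w$ and $1/\eta$ be polynomially bounded in $n$, and use cluster or single-site level moves. Then every tempering chain and every swapping chain has relaxation time
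\begin{enumerate}[(a)]
\item $e^{\Omega(n)}$ on $(\mathbb Z/n\mathbb Z)^2$, if $q>4$ and $\beta_m$ is a constant at least the critical value;
\item $e^{\Omega(n^{d-1})}$ on $(\mathbb Z/n\mathbb Z)^d$ with $d\ge2$ and $n$ even, if $q$ is sufficiently large in terms of $d$ and $\beta_m$ is a constant at least the critical value;
\item $e^{\Omega(n)}$ with high probability on the random $d$-regular graph with $n$ vertices, if $d,q\ge3$ and $\beta_m$ is a constant above the uniqueness threshold $\beta_u$ of the $d$-regular tree;
\item $e^{\Omega(n)}$ on the complete graph with $n$ vertices, if $q\ge3$ and $n\beta_m$ is a constant above the lower end $\beta_s$ of the metastable window in \cite{GLP}.
\end{enumerate}
\end{corollary}

In (c) and (d) the target may lie on the high-temperature side of the coexistence point, so that the ladder never crosses the transition.

The same phenomenon occurs in all attractive systems. Say that a ladder $\pi_0,\dots,\pi_m$ of measures on $\Omega$ is {\em ordered around} a positive measure $\pi_*$ if the following hold.
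\begin{itemize}
\item The measures $\pi_0$, $\pi_*$ and $\pi_m$ are attractive, and $\pi_0\preceq\pi_*\preceq\pi_m$.
\item For each $j$, either $\pi_0\preceq\pi_j\preceq\pi_*$ or $\pi_*\preceq\pi_j\preceq\pi_m$.
\end{itemize}
The intermediate levels need not be attractive or comparable with each other.

\begin{maintheorem}\label{thm:attr}
Let $\pi_0,\dots,\pi_m$ be ordered around $\pi_*$, and let $\ell\ge1$ satisfy $\pi_0(\zero)\ge2^{-\ell}$ and $\pi_m(\one)\ge2^{-\ell}$. Suppose that the level moves satisfy $\cD_{K_j}\le\kappa\,\cE_{\pi_j}$. Then every tempering chain $P_{st}$ and every swapping chain $P_{sw}$ satisfy
\[
\trel(P_{st})\ge\frac{w}{2^{11}\ell}\cdot\frac1{\kappa\lambda(\pi_*)},\qquad
\trel(P_{sw})\ge\frac{\eta}{2^{14}\ell m}\cdot\frac1{\kappa\lambda(\pi_*)} .
\]
\end{maintheorem}

For Glauber level moves we may take $\kappa=1/N$, and then $1/(\kappa\lambda(\pi_*))$ is exactly the relaxation time of the Glauber dynamics of $\pi_*$. The theorem covers the random-cluster model for all real $q\ge1$. This includes ladders that descend from the target to a hottest level by weakening the edges in an arbitrary pattern. It also covers tempering in the external field for a ferromagnetic Ising model with arbitrary local fields.

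Next we consider simulated tempering started at infinite temperature.

\begin{maintheorem}\label{thm:hot}
In the setting of Theorem \ref{thm:potts}(i), let $\beta_0=0$ and $0<\delta<1$. Start the tempering chain at level $0$ from a uniform coloring. Suppose that after $t\ge1$ steps it is within total variation distance $w_m\delta/2$ of stationarity. Then the Glauber dynamics of $\pi_{\beta_m}$, started from $\zero$, is within distance $\delta$ of $\pi_{\beta_m}$ at time
\[
T=\frac{8\,(\kappa+10mN)}{w_0\,w_m^2\,\delta^2}\;t .
\]
\end{maintheorem}

For the last result, let $\pi$ be a positive attractive measure, write $|x|=\sum_ix_i$, and define $\pi^\theta(x)\propto e^{\theta|x|}\pi(x)$ for $\theta\in\mathbb R$. Let $(X_t)$ be the stationary Glauber dynamics of $\pi^\theta$, and put
\[
\tau(\theta)=\int_0^\infty\Cov\bigl(|X_0|,|X_t|\bigr)\,dt .
\]

\begin{maintheorem}\label{thm:length}
Let $b$ be an upper bound on $|\ln(p_i^\pi/(1-p_i^\pi))|$ for all $i$. Then
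\[
\sup_\theta\frac1{\lambda(\pi^\theta)}\ \le\ \Bigl(\int_{-\infty}^\infty\sqrt{\tau(\theta)}\,d\theta\Bigr)^2\ \le\ (b+4)^2N^2\,\sup_\theta\frac1{\lambda(\pi^\theta)} .
\]
\end{maintheorem}

The left side is sensitive to metastable states of arbitrarily small probability. The middle term involves only the equilibrium fluctuations of $|x|$. For the random-cluster model, varying $\theta$ is the same as varying the temperature.

\section{A Bottleneck Common to All Levels}\label{sec:attr}

The lower bounds in Theorems \ref{thm:potts} and \ref{thm:attr} come from one test function, which does not depend on the level.

\begin{proposition}\label{prop:common}
Let $\pi_-\preceq\pi_*\preceq\pi_+$ be attractive measures on $\Omega$, with $\pi_*$ positive. Let $\ell\ge1$ satisfy $\pi_-(\zero)\ge2^{-\ell}$ and $\pi_+(\one)\ge2^{-\ell}$, and put $\bar\pi=(\pi_-+\pi_+)/2$. There is a function $g:\Omega\to[0,1]$ with $\Gamma:=\Var_{\bar\pi}(g)>0$ such that
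\[
\cE_\pi(g)\le2^{12}\,\ell\,\lambda(\pi_*)\,\Gamma
\]
for every measure $\pi$ with $\pi_-\preceq\pi\preceq\pi_*$ or $\pi_*\preceq\pi\preceq\pi_+$.
\end{proposition}

We first show that a one-sided bound on the drift of an increasing function controls its energy under every measure on the corresponding side.

\begin{lemma}\label{lem:drift}
Let $f:\Omega\to[0,1]$ be increasing, and let $\rho$ be a measure on $\Omega$.
\begin{enumerate}[(a)]
\item If $L_\rho f\ge-a$ for a constant $a\ge0$, then $\cE_\pi(f)\le a$ for all $\pi\succeq\rho$.
\item If $L_\rho f\le h$ for a function $h\ge0$, then $\cE_\pi(f)\le\pi(h)$ for all $\pi\preceq\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi(L_\pi f)=0$,
\[
\cE_\pi(f)=\pi\bigl(f\cdot(-L_\pi f)\bigr)=\pi\bigl((1-f)\,L_\pi f\bigr).
\]
In case (a), Lemma \ref{lem:basic}(b) gives $-L_\pi f\le a$, and we use the first expression. In case (b) it gives $L_\pi f\le h$, and we use the second.
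\end{proof}

\begin{lemma}\label{lem:eigen}
Let $\pi_*$ be positive and attractive, and let $\lambda=\lambda(\pi_*)$. There is an increasing $u$ with $u(\zero)=0$, $u(\one)=1$ and $|L_{\pi_*}u|\le\lambda$. It satisfies $\cE_\pi(u)\le\lambda$ whenever $\pi\preceq\pi_*$ or $\pi\succeq\pi_*$.
\end{lemma}

\begin{proof}
Take $\varphi$ from Lemma \ref{lem:basic}(d), scaled so that $\varphi(\one)-\varphi(\zero)=1$. It has mean zero under $\pi_*$, so $|\varphi|\le1$. Put $u=\varphi-\varphi(\zero)$. Then $|L_{\pi_*}u|=\lambda|\varphi|\le\lambda$, and Lemma \ref{lem:drift} gives the last claim.
\end{proof}

The function $u$ has small energy at every level, but it may also have tiny variance at every level. This happens when the slow mode is a rare metastable state that stays rare all the way to one end of the ladder. In that case we build another function from the dynamics at that end.

\begin{proof}[Proof of Proposition \ref{prop:common}]
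Write $\lambda=\lambda(\pi_*)$. Let $u$ be as in Lemma \ref{lem:eigen}, and put $A=\{u\ge3/4\}$ and $B=\{u\le1/4\}$.

\medskip
\noindent\underline{Case 1:} $\pi_+(A)\ge1/16$ and $\pi_-(B)\ge1/16$.

Take $g=u$. For independent $X,X'$ with law $\bar\pi$,
\[
\Gamma=\tfrac12\Ex\bigl(u(X)-u(X')\bigr)^2\ge\tfrac14\,\bar\pi(A)\bar\pi(B)\ge2^{-12}.
\]
Hence $\cE_\pi(g)\le\lambda\le2^{12}\lambda\Gamma$ for all the measures $\pi$ in the statement.

\medskip
\noindent\underline{Case 2:} $\pi_+(A)<1/16$.

The measure $\pi_+$ is positive, because $\pi_+\succeq\pi_*$. Write $L=L_{\pi_+}$ and $P_t=P^{\pi_+}_t$, and put $T=1/(16\lambda)$. Run the Glauber dynamics of $\pi_+$ from $\one$ for an independent exponential time of mean $T$, and let $\nu$ be the law of the final state.

By Lemma \ref{lem:basic}(b) we have $Lu\ge-\lambda$, so $P_tu(\one)\ge1-\lambda t$. Therefore $\nu(1-u)\le1/16$, and Markov's inequality gives $\nu(A)\ge3/4$.

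Let $r=\nu/\pi_+$ be the density of $\nu$, and let $\chi$ be the indicator of the state $\one$ divided by $\pi_+(\one)$. By reversibility,
\[
r=\frac1T\int_0^\infty e^{-t/T}P_t\chi\,dt=(I-TL)^{-1}\chi .
\]
Since $\chi$ is increasing and $0\le\chi\le2^\ell$, the same is true of $r$. Moreover
\begin{equation}\label{eq:super}
Lr=(r-\chi)/T\le r/T .
\end{equation}

We have $\nu(A\cap\{r<4\})\le4\pi_+(A)\le1/4$, so $\nu(r\ge4)\ge1/2$. The interval $[4,2^\ell]$ is covered by at most $\ell$ intervals $[c,2c)$ with $c\ge4$ a power of two. One of them has $\nu(c\le r<2c)\ge1/(2\ell)$. For this $c$,
\[
\pi_+(r\ge c)\ge\frac1{4c\ell}.
\]

Define $g=\min(r/c,1)$. It is increasing, and $\pi_+(g)\le1/c\le1/4$. Since $g=1$ on $\{r\ge c\}$,
\begin{equation}\label{eq:var2}
\Gamma\ge\frac12\Var_{\pi_+}(g)\ge\frac12\Bigl(\frac34\Bigr)^2\frac1{4c\ell}\ge\frac1{16c\ell}.
\end{equation}

We claim that $Lg\le g/T$. If $r(x)\ge c$, then $g$ is maximal at $x$, and so $Lg(x)\le0$. Otherwise $g(x)=r(x)/c$, while $g\le r/c$ everywhere. Then \eqref{eq:super} gives $Lg(x)\le Lr(x)/c\le g(x)/T$.

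Now let $\pi\preceq\pi_+$. By Lemma \ref{lem:drift}(b), Lemma \ref{lem:basic}(c) and \eqref{eq:var2},
\[
\cE_\pi(g)\le\frac{\pi(g)}T\le\frac{\pi_+(g)}T\le\frac{16\lambda}c\le2^8\,\ell\,\lambda\,\Gamma .
\]

\medskip
\noindent\underline{Case 3:} $\pi_-(B)<1/16$.

Since $\zero\in B$, we have $\pi_-\ne\delta_\zero$, and so all the measures in the statement are positive. Exchange the values $0$ and $1$ in every coordinate, and replace $u$ by $1-u$. This preserves attractiveness and reverses $\preceq$, and it reduces the claim to Case 2.
\end{proof}

\subsection{Torpid Mixing on Ordered Ladders}
For swapping we need to relate the spread of a function along the ladder to its variances at the individual levels. The following lemma is proved in Section \ref{sec:tech}.

\begin{lemma}\label{lem:overlap}
Let $\rho_0,\dots,\rho_m$ have overlap $\eta>0$, and let $f_0,\dots,f_m$ be functions. Put $a_j=\rho_j(f_j)$ and
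\[
S=\sum_{j=0}^m\Var_{\rho_j}(f_j),\qquad
D=\sum_{j=0}^{m-1}\sum_x\min\bigl(\rho_j(x),\rho_{j+1}(x)\bigr)\bigl(f_j(x)-f_{j+1}(x)\bigr)^2 .
\]
Then $(a_k-a_0)^2\le m(8S+2D)/\eta$ for every $k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:attr}]
Apply Proposition \ref{prop:common} with $\pi_-=\pi_0$ and $\pi_+=\pi_m$. Put $\varepsilon=2^{12}\ell\lambda(\pi_*)\Gamma$, so that $\cD_{K_j}(g)\le\kappa\varepsilon$ for all $j$.

For the tempering chain take $F(x,j)=g(x)$. Temperature moves do not change $F$, so $\cD_{P_{st}}(F)\le\kappa\varepsilon$. The stationary law of $x$ is pointwise at least $2w\bar\pi$, so $\Var(F)\ge2w\Gamma$. This gives the first bound.

For the swapping chain we may assume $\eta>0$. Take $F=\sum_jg(x_j)$. Swap moves do not change $F$, so again $\cD_{P_{sw}}(F)\le\kappa\varepsilon$. The variance of $F$ is $S=\sum_j\Var_{\pi_j}(g)$. Lemma \ref{lem:overlap}, with all $f_j=g$ and $D=0$, gives
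\[
\Gamma=\frac{\Var_{\pi_0}(g)+\Var_{\pi_m}(g)}2+\frac{(\pi_m(g)-\pi_0(g))^2}4\le\frac S2+\frac{2mS}\eta\le\frac{3mS}\eta .
\]
Thus $\Gap(P_{sw})\le3m\kappa\varepsilon/(\eta\Gamma)$, which gives the second bound.
\end{proof}

\subsection{Proofs of the Auxiliary Lemmas}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(a) The function $p_i^\pi(x)f(x^{i,1})+(1-p_i^\pi(x))f(x^{i,0})$ is increasing, because $p^\pi_i$ and $f$ are increasing and $f(x^{i,1})\ge f(x^{i,0})$. So $I+L_\pi/N$ preserves increasing functions. The operator $P_t^\pi$ is a mixture of its powers.

(b) We have
\[
L_{\pi'}f(x)-L_\pi f(x)=\sum_i\bigl(p_i^{\pi'}(x)-p_i^\pi(x)\bigr)\bigl(f(x^{i,1})-f(x^{i,0})\bigr)\ge0.
\]

(c) Let $f_t=P_t^{\pi'}f$, which is increasing by (a). By (b),
\[
\frac d{dt}\pi(f_t)=\pi(L_{\pi'}f_t)\ge\pi(L_\pi f_t)=0.
\]
As $t\to\infty$, the function $f_t$ tends to the constant $\pi'(f)$.

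(d) Increasing functions span $\mathbb R^\Omega$. So some increasing $f$ has a nonzero orthogonal projection $\varphi$ onto the eigenspace of $-L_\pi$ for $\lambda(\pi)$. Then $\varphi$ is the limit of the increasing functions $e^{\lambda(\pi)t}(P^\pi_tf-\pi(f))$. It is nonconstant because it is nonzero and has mean zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
Let $s_j^2$ and $d_j^2$ be the $j$th terms of $S$ and $D$. The measure $\min(\rho_j,\rho_{j+1})$ has mass at least $\eta$. The triangle inequality in its $L^2$ norm gives
\[
\sqrt\eta\,|a_{j+1}-a_j|\le s_j+d_j+s_{j+1}.
\]
Summing over $j$ and applying the Cauchy--Schwarz inequality, we get $\sqrt\eta\,|a_k-a_0|\le2\sqrt{mS}+\sqrt{mD}$. Now square both sides.
\end{proof}

\section{Tempering for the Potts Model}\label{sec:potts}

The Potts chains act on colorings, while the function $g$ is defined on edge configurations. We transfer it by conditional expectation, putting
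\[
\hat g_\beta(\sigma)=\Ex_\beta\bigl[g(\omega)\mid\sigma\bigr].
\]
This function depends on $\beta$, so temperature moves now contribute to the Dirichlet form. We can control them because Proposition \ref{prop:common} bounds the energy of $g$ at all intermediate temperatures, and not only at the levels of the ladder.

\subsection{Comparison of Dirichlet Forms}
The next lemma and Lemma \ref{lem:adm} are versions of Ullrich's comparisons \cite{U1,U2}.

\begin{lemma}\label{lem:sw}
For $\beta\ge0$ and $f:\Omega\to\mathbb R$,
\[
\frac1{qN}\,\cE_{\pi_\beta}(f)\le\Ex_\beta\Var\bigl(f(\omega)\mid\sigma\bigr)\le\cE_{\pi_\beta}(f).
\]
Consequently $\lambda(\pi_\beta)\le qN\Gap(\SW_\beta)$ for $\beta>0$.
\end{lemma}

\begin{proof}
Given $\sigma$ the edges are independent. The Efron--Stein inequality gives
\[
\Ex_\beta\Var(f\mid\sigma)\le\sum_e\Ex_\beta\Var(f\mid\sigma,\omega_{-e})\le\sum_e\Ex_\beta\Var(f\mid\omega_{-e})=\cE_{\pi_\beta}(f).
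\]

For the lower bound fix $e$. Write $\nabla=f(\omega^{e,1})-f(\omega^{e,0})$ and $r=p_e^{\pi_\beta}(\omega)$. Given $\omega_{-e}$, the number $r$ is $p$ times the probability that $e$ is monochromatic. Hence
\[
\Ex_\beta\Var(f\mid\sigma)\ge\Ex_\beta\Var(f\mid\sigma,\omega_{-e})=\Ex_\beta\bigl[(1-p)\,r\,\nabla^2\bigr].
\]
By \eqref{eq:rc} we have $1-p\ge(1-r)/q$. So the right side is at least $\Ex_\beta\Var(f\mid\omega_{-e})/q$. Averaging over $e$ proves the lower bound.

The middle term in the lemma is the Dirichlet form of the chain that draws $\sigma$ given $\omega$ and then $\omega$ given $\sigma$. This chain and $\SW_\beta$ are the two products of an operator with its adjoint. They therefore have the same spectral gap, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:adm}]
The Dirichlet form of a reversible chain is at most twice the variance. Applying this conditionally on $\omega$ shows that a cluster move has $\cD_K(f)\le2\,\Ex_\beta\Var(f\mid\omega)$.

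For a vertex $v$, let $U_v(\sigma_{-v})$ be the variance of $f$ when $\sigma_v$ is uniform and $\sigma_{-v}$ is fixed. An update at $v$ has Dirichlet form at most $2\,\Ex_\beta\Var(f\mid\sigma_{-v})\le2q\,\Ex_\beta U_v$.

Let $I_v$ be the indicator that $v$ is isolated in $\omega$. Given $\sigma$, this has probability at least $e^{-\beta\Delta}$. If $v$ is isolated, then $\sigma_v$ is uniform given $\omega$ and $\sigma_{-v}$. Hence
\[
\Ex_\beta\Var(f\mid\omega)\ge\Ex_\beta\Var(f\mid\omega,\sigma_{-v})\ge\Ex_\beta[I_vU_v]\ge e^{-\beta\Delta}\,\Ex_\beta U_v .
\]
Combine the two bounds and average over $v$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $\cE_{\pi_\beta}(g)\le\varepsilon$ for all $\beta\in[\beta_0,\beta_m]$. Then the following hold for all $\beta$ and $\beta'$ in this interval.
\begin{enumerate}[(a)]
\item $\cD_{\SW_\beta}(\hat g_\beta)\le\Ex_\beta\Var(g\mid\sigma)\le\varepsilon$.
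\item $\sum_\sigma\min\bigl(\mu_\beta(\sigma),\mu_{\beta'}(\sigma)\bigr)\bigl(\hat g_\beta(\sigma)-\hat g_{\beta'}(\sigma)\bigr)^2\le10N\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $g(\omega)$ is a function of $\omega$,
\[
\Ex_\beta\Var\bigl(\hat g_\beta(\sigma)\mid\omega\bigr)\le\Ex_\beta\bigl(\hat g_\beta(\sigma)-g(\omega)\bigr)^2=\Ex_\beta\Var(g\mid\sigma).
\]
Lemma \ref{lem:sw} bounds the last term by $\varepsilon$.

(b) Assume $\beta<\beta'$. We index the temperatures $\gamma\in[\beta,\beta']$ by $s=1-e^{-\gamma}$, and let $J$ be the corresponding interval of values of $s$. Let $W_s(\sigma)$ be the variance of $g$ given $\sigma$ at parameter $s$.

Given $\sigma$, each of at most $N$ edges is open independently with probability $s$. Therefore
\[
\Bigl|\frac d{ds}\hat g_\gamma(\sigma)\Bigr|=\frac{\bigl|\Cov(g,|\omega|\mid\sigma)\bigr|}{s(1-s)}\le\sqrt{\frac{N\,W_s(\sigma)}{s(1-s)}} .
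\]
Put $d\xi=ds/\sqrt{s(1-s)}$. This measure has total mass less than $\sqrt{10}$ on $(0,1)$. By the Cauchy--Schwarz inequality,
\[
\bigl(\hat g_\beta(\sigma)-\hat g_{\beta'}(\sigma)\bigr)^2\le\sqrt{10}\,N\int_JW_s(\sigma)\,d\xi .
\]

The function $\gamma\mapsto\ln\mu_\gamma(\sigma)=\gamma H(\sigma)-\ln Z(\gamma)$ is concave. So $\min(\mu_\beta(\sigma),\mu_{\beta'}(\sigma))\le\mu_\gamma(\sigma)$ for all $\gamma\in[\beta,\beta']$. The sum in (b) is thus at most
\[
\sqrt{10}\,N\int_J\mu_\gamma(W_s)\,d\xi,
\]
and $\mu_\gamma(W_s)\le\varepsilon$ by (a).
\end{proof}

From now on we write $\mu_j=\mu_{\beta_j}$ and $\hat g_j=\hat g_{\beta_j}$.

\begin{lemma}\label{lem:forms}
Assume the hypothesis of Lemma \ref{lem:lift}, and let the level moves be $\kappa$-admissible.
\begin{enumerate}[(a)]
\item For any tempering chain, $F(\sigma,j)=\hat g_j(\sigma)$ has $\cD(F)\le(\kappa+10mN)\varepsilon$.
\item For any swapping chain, $F(\sigma_0,\dots,\sigma_m)=\sum_j\hat g_j(\sigma_j)$ has $\cD(F)\le(\kappa+20m^2N)\varepsilon$.
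\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the level moves contribute at most $\kappa\varepsilon$, by Lemma \ref{lem:lift}(a). For the other moves we use that, in a reversible chain, the stationary flow between two states is at most the smaller of their probabilities.

(a) The flow between $(\sigma,j)$ and $(\sigma,k)$ is at most $(w_j+w_k)\min(\mu_j(\sigma),\mu_k(\sigma))$. By Lemma \ref{lem:lift}(b), temperature moves contribute at most $\sum_{j<k}(w_j+w_k)\,10N\varepsilon=10mN\varepsilon$.

(b) Fix $j<k$ and put $h=\hat g_j-\hat g_k$. Exchanging $\sigma_j=\sigma$ with $\sigma_k=\sigma'$ changes $F$ by $h(\sigma')-h(\sigma)$. After summing over the other coordinates, these swaps contribute at most
\[
\frac12\sum_{\sigma,\sigma'}\min\bigl(\mu_j(\sigma)\mu_k(\sigma'),\,\mu_k(\sigma)\mu_j(\sigma')\bigr)\bigl(2h(\sigma)^2+2h(\sigma')^2\bigr).
\]
The minimum is symmetric in $\sigma$ and $\sigma'$, and its sum over $\sigma'$ is at most $\min(\mu_j(\sigma),\mu_k(\sigma))$. By Lemma \ref{lem:lift}(b), the display is at most $20N\varepsilon$. There are at most $m^2$ pairs $j<k$.
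\end{proof}

\subsection{The Lower Bounds}

\begin{proof}[Proof of Theorem \ref{thm:potts}(i) and (ii)]
It suffices to prove the bounds with $\trel(\SW_\beta)$ in place of $T^*$, for each $\beta\in[\beta_0,\beta_m]$. For $\beta=0$ they are trivial, since $\trel(\SW_0)=1$ and every relaxation time is at least $1/2$. So let $\beta>0$.

By \eqref{eq:rc}, each edge is open with conditional probability between $p/q$ and $p$. Hence
\[
\pi_{\beta_m}(\one)\ge\Bigl(\frac{1-e^{-\beta_m}}q\Bigr)^N\ge2^{-\ell},\qquad
\pi_{\beta_0}(\zero)\ge e^{-\beta_0N}\ge2^{-\ell}.
\]
Apply Proposition \ref{prop:common} with $\pi_-=\pi_{\beta_0}$, $\pi_*=\pi_\beta$ and $\pi_+=\pi_{\beta_m}$. The resulting $g$ satisfies the hypothesis of Lemma \ref{lem:lift} with $\varepsilon=R\Gamma$, where
\begin{equation}\label{eq:R}
R=2^{12}\ell\,\lambda(\pi_\beta)\le2^{12}\ell\,qN\Gap(\SW_\beta)
\end{equation}
by Lemma \ref{lem:sw}.

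\medskip
\noindent(i) We claim that
\begin{equation}\label{eq:st}
\Gap(P_{st})\le(\kappa+10mN)R/w .
\end{equation}
If $R>1/2$ the right side exceeds $2$, so assume $R\le1/2$.

Choose $j$ uniformly from $\{0,m\}$, and draw $(\sigma,\omega)$ from the coupling at $\beta_j$. Then $g(\omega)$ has variance $\Gamma$. By the law of total variance and Lemma \ref{lem:lift}(a), the variance of $\hat g_j(\sigma)$ is at least $\Gamma-\varepsilon\ge\Gamma/2$.

The stationary distribution of $P_{st}$ is pointwise at least $2w$ times the law of this pair $(\sigma,j)$. So the function $F$ of Lemma \ref{lem:forms}(a) has variance at least $w\Gamma$. This proves \eqref{eq:st}, and (i) follows from \eqref{eq:R}.

\medskip
\noindent(ii) We claim that
\begin{equation}\label{eq:swap}
\Gap(P_{sw})\le6m(\kappa+20m^2N)R/\eta .
\end{equation}
If $R>\eta/(12m^2N)$ the right side exceeds $2$, so assume the contrary.

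The function $F$ of Lemma \ref{lem:forms}(b) has variance $S=\sum_j\Var_{\mu_j}(\hat g_j)$. Apply Lemma \ref{lem:overlap} with $f_j=\hat g_j$. Then $a_j=\pi_{\beta_j}(g)$, and $D\le10mN\varepsilon$ by Lemma \ref{lem:lift}(b). Also $\Var_{\pi_{\beta_j}}(g)\le\Var_{\mu_j}(\hat g_j)+\varepsilon$ by Lemma \ref{lem:lift}(a). Therefore
\[
\Gamma\le\frac S2+\varepsilon+\frac{(a_m-a_0)^2}4\le\frac S2+\varepsilon+\frac{2mS+5m^2N\varepsilon}\eta\le\frac{3mS}\eta+\frac{6m^2NR}\eta\,\Gamma .
\]
The last term is at most $\Gamma/2$, so $S\ge\eta\Gamma/(6m)$. This proves \eqref{eq:swap}. Part (ii) follows from \eqref{eq:R}, since $120\cdot2^{12}\le2^{19}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graphs}]
In each case the factors dividing $T^*$ in Theorem \ref{thm:potts} are polynomial in $n$, by Lemma \ref{lem:adm}. The mixing time of $\SW_\beta$ is at most a polynomial times its relaxation time. So it is enough to find one $\beta\le\beta_m$ at which the mixing time or the relaxation time has the stated order.

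For (a), the relaxation time at the critical point is $e^{\Omega(n)}$ by \cite[Theorem 2]{GL} and the discontinuity of the transition for $q>4$ \cite{DC}. For (b), the mixing time at the critical point is $e^{\Omega(n^{d-1})}$ by \cite{BCT}. For (c), the mixing time is $e^{\Omega(n)}$ with high probability at each $\beta$ in a nonempty interval $(\beta_u,\beta_h)$, by \cite{CO}. For (d), it is $e^{\Omega(n)}$ for each fixed value of $n\beta$ in a nonempty interval $(\beta_s,\beta_S)$, by \cite[Theorem 1]{GLP}.
\end{proof}

\subsection{The Upper Bounds}

\begin{proof}[Proof of Theorem \ref{thm:potts}(iii)]
The level moves of the standard swapping chain alone form a lazy product chain, whose gap is $\min_j\Gap(\SW_{\beta_j})/(2(m+1))$. Swap moves only increase the Dirichlet form. This proves the bound for swapping.

For the standard tempering chain, let $F$ be any function and put $f_j=F(\cdot,j)$. Define $a_j$, $S$ and $D$ as in Lemma \ref{lem:overlap}. Then
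\[
\cD(F)=\frac1{m+1}\Bigl(\frac12\sum_j\cD_{\SW_{\beta_j}}(f_j)+\frac D4\Bigr)\ge\frac1{m+1}\Bigl(\frac S{2T^*}+\frac D4\Bigr).
\]
Using Lemma \ref{lem:overlap} and $T^*\ge1$, we obtain
\[
\Var(F)\le\frac S{m+1}+\max_k(a_k-a_0)^2\le\frac{m(9S+2D)}\eta\le\frac{26\,m(m+1)T^*}\eta\,\cD(F).\qedhere
\]
\end{proof}

\section{A Hot Start Is No Better Than a Quench}\label{sec:hot}

If the quench has not converged by time $T$, we can average its semigroup to get a function of small drift that separates $\zero$ from equilibrium. The tempering chain must change this function by a definite amount.

\begin{proof}[Proof of Theorem \ref{thm:hot}]
Write $\pi=\pi_{\beta_m}$, $L=L_\pi$ and $P_s=P^\pi_s$. Suppose that $P_T(\zero,\cdot)$ is at distance more than $\delta$ from $\pi$.

By reversibility and Lemma \ref{lem:basic}(a), the density $P_T(\zero,x)/\pi(x)$ is decreasing in $x$. Let $f$ be the indicator of the set where this density is at most one. Then $f$ is increasing and $\pi(f)-P_Tf(\zero)>\delta$. Define
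\[
g=\frac1T\int_0^TP_sf\,ds .
\]
This function is increasing and takes values in $[0,1]$. Since $P_sf$ is increasing, $P_{s+s'}f(\zero)\ge P_sf(\zero)$ for all $s,s'\ge0$. Hence
\[
\pi(g)-g(\zero)\ge\pi(f)-P_Tf(\zero)>\delta .
\]
Moreover $Lg=(P_Tf-f)/T\le1/T$. By Lemma \ref{lem:drift}(b), we have $\cE_{\pi_\beta}(g)\le1/T$ for all $\beta\le\beta_m$. So $F(\sigma,j)=\hat g_j(\sigma)$ has $\cD(F)\le(\kappa+10mN)/T$, by Lemma \ref{lem:forms}(a).

Let $(Y_s)$ be the tempering chain with the given initial distribution. Since $\beta_0=0$, we have $F(Y_0)=g(\zero)$. The function $F-g(\zero)$ takes values in $[0,1]$. Its stationary mean is at least $w_m(\pi(g)-g(\zero))>w_m\delta$. The assumption on the law of $Y_t$ therefore gives
\begin{equation}\label{eq:moved}
\Ex\bigl[F(Y_t)-F(Y_0)\bigr]>w_m\delta/2 .
\end{equation}

For a stationary reversible chain, the mean square of the $t$-step increment of $F$ is at most $2t\,\cD(F)$. This holds because $1-z^t\le t(1-z)$ for every eigenvalue $z\in[-1,1]$. The law of $Y_0$ is pointwise at most $1/w_0$ times the stationary distribution. Hence
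\[
\Ex\bigl(F(Y_t)-F(Y_0)\bigr)^2\le\frac{2t\,(\kappa+10mN)}{w_0T}=\frac{w_m^2\delta^2}4,
\]
which contradicts \eqref{eq:moved}.
\end{proof}

\section{Slow Mixing Is Visible in Equilibrium}\label{sec:length}

As $\theta$ runs over the real line, the mean of the function $u$ of Lemma \ref{lem:eigen} must move from $0$ to $1$. Its energy stays small throughout, and this forces the path to be long.

\begin{proof}[Proof of Theorem \ref{thm:length}]
Tilting by $e^{\theta|x|}$ multiplies all the conditional odds by $e^\theta$. So every $\pi^\theta$ is attractive, and $\pi^\theta\preceq\pi^{\theta'}$ for $\theta\le\theta'$.

Fix $\theta_*$ and put $\lambda=\lambda(\pi^{\theta_*})$. Lemma \ref{lem:eigen} gives a function $u$ with $u(\zero)=0$, $u(\one)=1$ and $\cE_{\pi^\theta}(u)\le\lambda$ for all $\theta$.

Let $\psi_\theta$ be the solution of $-L_{\pi^\theta}\psi_\theta=|x|-\pi^\theta(|x|)$ with mean zero. Then $\cE_{\pi^\theta}(\psi_\theta)=\tau(\theta)$. The Cauchy--Schwarz inequality for the form $\cE_{\pi^\theta}$ gives
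\[
\frac d{d\theta}\pi^\theta(u)=\Cov_{\pi^\theta}(|x|,u)=-\pi^\theta\bigl(u\,L_{\pi^\theta}\psi_\theta\bigr)\le\sqrt{\tau(\theta)\,\lambda}.
\]
The mean $\pi^\theta(u)$ tends to $0$ as $\theta\to-\infty$ and to $1$ as $\theta\to\infty$. Integrating, we get $1\le\sqrt\lambda\int\sqrt{\tau(\theta)}\,d\theta$. This is the first inequality.

For the second, note that $\tau(\theta)\le\Var_{\pi^\theta}(|x|)/\lambda(\pi^\theta)$. For $|\theta|\le b$ the variance is at most $N^2/4$. For $\theta=-b-s$ with $s\ge0$, each coordinate equals one with probability at most $e^{-s}$, so the variance is at most $N^2e^{-s}$. The same bound holds for $\theta=b+s$, by symmetry. Therefore
\[
\int_{-\infty}^\infty\sqrt{\Var_{\pi^\theta}(|x|)}\,d\theta\le bN+2N\int_0^\infty e^{-s/2}\,ds=(b+4)N .\qedhere
\]
\end{proof}

\end{document}
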